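\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[scale=0.8]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\Av}{Av}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}

\title{Blaschke products and rational curves with prescribed critical points,
Stieltjes polynomials, and a Perron--Frobenius problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Semmler and Wegert proved that finding a finite Blaschke product with given
critical points is equivalent to an equilibrium problem for point charges and
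to a moment problem. These three problems are nonlinear. We show that they are
solved by a linear one: the Blaschke product can be read off from the
Perron--Frobenius eigenvector of an explicit positive map. The construction
works for rational curves in projective spaces of every dimension. It yields a
unique ``Blaschke curve'' with prescribed ramification, which is characterized
by positive definite Bezoutians, and also by an extremal property among all
equilibria of several species of charges. In the scalar case we deduce a
formula for maximal Blaschke products with infinitely many critical points, and
a procedure which inverts the Nesterov mapping to accuracy $\varepsilon$ in
$O(n\log n+\log\log(1/\varepsilon))$ Newton steps, wherever the critical points
lie.
\end{abstract}


\section{Introduction}

A \emph{finite Blaschke product} of degree $n$ is a rational function of degree
$n$ which maps the unit disc and the unit circle onto themselves. The Cayley
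transform turns it into a quotient $f=Q/S$ of real polynomials that maps the
upper half-plane $\HH$ onto itself, and we use the same name for $f$. This
function has $n-1$ critical points $\zeta_j$ in $\HH$, and $SQ'-S'Q$ is a
multiple of
\[
P(z)=\prod_{j=1}^{n-1}(z-\zeta_j)(z-\overline\zeta_j).
\]
The inverse problem is governed by a theorem of Heins \cite{hei}.

\begin{theorem}\label{Th1}
Any $n-1$ points of $\HH$, repetitions allowed, are the critical points of a
Blaschke product of degree $n$. Two such products differ by post-composition
with an automorphism of $\HH$.
\end{theorem}

Further proofs are due to Wang and Peng, Bousch, Zakeri, and Stephenson; see the
survey \cite{kr2}. Infinite critical sets were described by Kraus \cite{kra},
and Ivrii \cite{ivr} has recently extended the correspondence to all inner
functions. None of these results gives a formula for $f$. Kraus and Roth asked
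for a finite algorithm \cite{kr} and for an efficient method \cite{kr2}, and
Glader and P\"orn \cite{glp} proposed a numerical model.

Our point of departure is the theorem of Semmler and Wegert \cite{sw} that
three problems are equivalent: finding $f$, finding the equilibrium of unit
charges on $\R$ in the field of charges $-1/2$ at the zeros of $P$, and solving
a moment problem. To set up the last one they need a positive definite Bezoutian
with anti-diagonal sums $P$, that is, the inverse of the \emph{Nesterov
mapping}. They leave open how to compute it efficiently.

We strengthen this theorem in three ways. First, we show that the problems are
equivalent to a \emph{linear} one. Suppose for the moment that the $\zeta_j$ are
distinct, and let $b_z(t)=(t-z)/(t-\overline z)$. On $(\C^2)^{\otimes(n-1)}$
consider the diagonal matrix $Z=\bigotimes_j\diag(b_z(\zeta_j),1)$. Let
$\lambda(z)$ be the spectral radius of the map which sends $X$ to the orthogonal
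projection of $ZXZ^*$ onto the span of the permutations of the tensor factors.
Then
\begin{equation}\label{formula}
\frac{\im z\,|f'(z)|}{\im f(z)}=\frac{1}{\lambda(z)}\prod_{j=1}^{n-1}|b_z(\zeta_j)|.
\end{equation}
The eigenvector does not depend on $z$, and its diagonal entries give the
Bezoutian and the equilibrium positions. A limiting form of \eqref{formula}
holds for infinite critical sets (Theorem~\ref{Th5}).

Second, we replace the pair $(S,Q)$ by $d$ polynomials, for any $d\ge2$, and
prescribe the critical points of the resulting curve and of all its osculating
spaces. Theorem~\ref{Th2} extends Theorem~\ref{Th1}, the characterization by
Bezoutians, and formula \eqref{formula} to this setting. Theorem~\ref{Th3} gives
the electrostatic characterization; the extremal property in it is new for $d=2$
as well. Third, for $d=2$ we invert the Nesterov mapping in a number of
arithmetic operations which is polynomial in $n$ and independent of the
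$\zeta_j$ (Theorem~\ref{Th4}).

For $d>2$ the closest earlier work is that of Dai and Li \cite{dali}. They
construct maximal solutions of the Toda system \eqref{toda} below by sub- and
supersolutions, and Lemma~\ref{l4} is a variant of their comparison principle.
What we add is that the solution belongs to a rational curve, together with a
formula for it. Our positive maps are Hecke operators of the kind studied by
Etingof, Frenkel, and Kazhdan, who relate such operators to the Gaudin model
\cite{efk2} and, for punctured spheres, relate the leading eigenvalue to
uniformization \cite{efk1}. We use none of their results. The idea of treating
Wronskians through the spectrum of commuting matrices is familiar from the work
of Mukhin, Tarasov, and Varchenko \cite{mtv} on real critical points.


\section{Transformations}\label{sec2}

We write $z=x+\ii y$ and $A^\#(z):=\overline{A(\overline z)}$. The data are an
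integer $d\ge2$ and monic polynomials $A_1,\dots,A_{d-1}$, possibly constant,
with all zeros in $\HH$. Put
\[
P_k:=A_kA_{d-k}^\#,\qquad W_k:=\prod_{1\le i<k}P_i^{\,k-i}\quad(0\le k\le d),
\qquad n:=d-1+\sum_i\deg A_i .
\]
A $d$-dimensional space $V$ of complex polynomials of degree at most $n$ is
called \emph{admissible} if, for each $k$, the greatest common divisor of the
Wronskians of $k$ elements of $V$ is $W_k$. Since $\deg W_d=d(n-d+1)$, such a
space contains polynomials of the degrees $n-d+1,\dots,n$. Choose a basis
$f=(f_1,\dots,f_d)$ with $\Wr(f)=W_d$. The polynomial $k$-vector
\[
f^{[k]}:=f\wedge f'\wedge\dots\wedge f^{(k-1)}/W_k
\]
has no zeros and defines the \emph{osculating space} $F_k(z)\subset\C^d$. The
critical points of $z\mapsto F_k(z)$ are the zeros of $P_k$, so those in $\HH$
are the zeros of $A_k$.

We call an admissible space a \emph{Blaschke space}, and $f$ a \emph{Blaschke
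curve}, if there is a Hermitian form $h$ on $\C^d$ such that
\begin{enumerate}
\itemsep0mm
\item[(a)] $F_1(x)$ and $F_{d-1}(x)$ are $h$-orthogonal for all $x\in\R$,
\item[(b)] $h$ has $\lceil k/2\rceil$ positive and $\lfloor k/2\rfloor$ negative
squares on $F_k(z)$ for $z\in\HH$ and $1\le k\le d$.
\end{enumerate}
For $d=2$ this says that $f_2/f_1$ maps $\HH$ into a disc and $\R$ into its
boundary. So we recover the Blaschke products of Theorem~\ref{Th1}, with
$P_1=P$.

In order to define Bezoutians for an admissible space, consider
\[
\tau_k(z,w):=\det\big[f(w),\dots,f^{(d-k-1)}(w),f(z),\dots,f^{(k-1)}(z)\big],
\qquad 0\le k\le d.
\]
Taylor expansion at $z=w$ shows that $\tau_k$ begins with the term
$c_k(z-w)^{k(d-k)}W_d(w)$, where $c_k=\prod_{i=0}^{k-1}i!/(d-k+i)!$. Hence
\[
K_k(z,w):=\frac{\tau_k(z,w)}{c_k\,(z-w)^{k(d-k)}\,W_k(z)\,W_{d-k}(w)}
\]
is a polynomial, the $k$th \emph{Bezoutian} of $V$. We have $K_0=K_d=1$. For
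$d=2$ and $f=(S,Q)$ we get the classical expression
$K_1=(Q(z)S(w)-S(z)Q(w))/(z-w)$. Let
\[
\mu_{ik}:=\min(i,k,d-i,d-k),\qquad E_k:=\prod_iA_i^{\mu_{ik}},\qquad
n_k:=\deg E_k .
\]
Comparing the exponents of the $P_i$, we find
\begin{equation}\label{diagonal}
K_k(z,z)=\frac{W_d}{W_kW_{d-k}}=E_kE_k^\#,\qquad
\frac{E_k^2}{E_{k-1}E_{k+1}}=A_kA_{d-k}.
\end{equation}
A Wronskian of $k$ elements of $V$ has degree at most $k(n-k+1)$. So the degree
of $K_k$ in $z$ is at most $k(n-d+1)-\deg W_k=n_k$, and the same bound holds in
$w$. We identify $K_k$ with its coefficient matrix, which has order $n_k+1$. By
\eqref{diagonal} its anti-diagonal sums are prescribed by the data.

The three-term Pl\"ucker relation gives
$\tau_k\,\partial_z\partial_w\tau_k-\partial_z\tau_k\,\partial_w\tau_k
=\tau_{k-1}\tau_{k+1}$. Since $c_{k-1}c_{k+1}=k(d-k)c_k^2$ and $P_{d-k}=P_k^\#$,
this means
\begin{equation}\label{todaK}
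(z-w)^2\,\partial_z\partial_w\log K_k
=k(d-k)\Big(P_k(z)P_k^\#(w)\frac{K_{k-1}K_{k+1}}{K_k^2}-1\Big),\qquad 0<k<d .
\end{equation}
Now we put $w=\overline z$ and introduce
\[
\rho_k(z):=\frac{K_k(z,\overline z)}{|E_k^\#(z)|^2},\qquad
\beta_k:=\frac{A_k}{A_k^\#},\qquad
q_k:=|\beta_k|^2\,\frac{\rho_{k-1}\rho_{k+1}}{\rho_k^2}.
\]
Together with \eqref{diagonal} and the degree bounds we obtain the following
result.

\begin{lemma}\label{l1}
For an admissible space the functions $\rho_k$ are continuous on
$\overline\HH\cup\{\infty\}$ and equal to $1$ on $\R\cup\{\infty\}$. At the
points of $\HH$ where $\rho_k\neq0$ they satisfy the Toda system
\begin{equation}\label{toda}
y^2\Delta\log\rho_k=k(d-k)(1-q_k),\qquad 0<k<d,\qquad \rho_0=\rho_d=1 .
\end{equation}
\end{lemma}

These steps can be reversed. For a function $\sigma(z,w)$ let
$\mathcal D_k\sigma:=\det[\partial_z^a\partial_w^b\sigma]_{a,b=0}^{k-1}$ and
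$\mathcal D_0\sigma:=1$. Sylvester's determinant identity reads
\begin{equation}\label{syl}
(\mathcal D_k\sigma)^2\,\partial_z\partial_w\log\mathcal D_k\sigma
=\mathcal D_{k-1}\sigma\;\mathcal D_{k+1}\sigma .
\end{equation}
We apply it to $\sigma:=(z-w)^{d-1}K_1$. By induction, \eqref{todaK} implies
\begin{equation}\label{gram}
\mathcal D_k\sigma=\gamma_k\,(z-w)^{k(d-k)}\,W_k(z)\,W_k^\#(w)\,K_k(z,w),
\qquad 0\le k\le d,
\end{equation}
with constants $\gamma_k>0$ that depend only on $d$ and $k$. In particular, the
polynomials $\sigma(\cdot,w)$, which lie in $V$, span $V$.

\begin{lemma}\label{l2}
Let $K_0=1,K_1,\dots,K_{d-1},K_d=1$ be polynomials which satisfy \eqref{todaK}.
Assume that $K_k(z,z)=E_kE_k^\#$, that $\deg_zK_1\le n_1$, and that
$K_k(z,\overline z)\ne0$ for all $z\in\C$ and all $k$. Then the $K_k$ are the
Bezoutians of an admissible space.
\end{lemma}

\begin{proof}
Formula \eqref{gram} holds, and \eqref{syl} with $k=d$ gives
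$\mathcal D_{d+1}\sigma=0$. Write $\sigma=\sum_{a=1}^rf_a(z)g_a(w)$ with
linearly independent $f_a$ and linearly independent $g_a$. Then
$\mathcal D_k\sigma$ is the bilinear pairing of
$f\wedge\dots\wedge f^{(k-1)}$ at $z$ with $g\wedge\dots\wedge g^{(k-1)}$ at
$w$. The pairing of a fixed $u_1\wedge\dots\wedge u_k\ne0$ with the second
factor is the Wronskian of the independent polynomials $\langle u_i,g\rangle$,
so it does not vanish identically.

This has two consequences. First, $\mathcal D_k\sigma\not\equiv0$ exactly for
$k\le r$, so that $r=d$. Second, the order of
$f\wedge\dots\wedge f^{(k-1)}$ at a point $z_0$ is the exponent of $z-z_0$ in
$\mathcal D_k\sigma$. By \eqref{gram} and $K_k(z_0,\overline z_0)\neq0$, this is
the order of $W_k$ at $z_0$. Since $\deg f_a\le d-1+n_1=n$, the span $V$ of the
$f_a$ is admissible. If $W_d(w)\ne0$, only one element of $V$ begins with the
term $E_1(w)E_1^\#(w)(z-w)^{d-1}$ at $z=w$. Hence $K_1$ is the first Bezoutian
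of $V$, and \eqref{gram} identifies the others.
\end{proof}

\begin{lemma}\label{l3}
An admissible space is a Blaschke space if and only if $\rho_k>0$ in $\HH$ for
all $k$.
\end{lemma}

\begin{proof}
Suppose that $h$ satisfies (a) and (b). The linear forms
$h(\cdot,f(\overline w))$ and $f^{[d-1]}(w)\wedge\cdot$ depend polynomially on
$w$ and never vanish. They have the same kernel for real $w$, hence for all $w$,
and so their quotient is constant. Thus $h(f(z),f(\overline w))=c\,\sigma(z,w)$.
By \eqref{gram}, the form induced on $k$-vectors satisfies
\begin{equation}\label{sign}
h\big(f^{[k]}(z),f^{[k]}(z)\big)
=c^k\gamma_k\,(2\ii y)^{k(d-k)}K_k(z,\overline z).
\end{equation}
By (b) the left-hand side has constant sign in $\HH$. So $\rho_k$ has no zeros
and constant argument, and its boundary values show that it is positive.

Conversely, let all $\rho_k$ be positive and put $c=(2\ii)^{1-d}$. The kernel
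$c\,\sigma(z,\overline w)$ is real for $w=z$, hence Hermitian. It therefore
equals $h(f(z),f(w))$ for a Hermitian form $h$, which satisfies (a). The sign of
\eqref{sign} is now $(-1)^{k(k-1)/2}$ for every $k$, and this is (b).
\end{proof}

Uniqueness will follow from a maximum principle. Note that the competitor in it
need not be real in any sense.

\begin{lemma}\label{l4}
Let $V$ be a Blaschke space and let $\tilde V\neq V$ be admissible. Then
$|\tilde\rho_k|<\rho_k$ in $\HH$ for $0<k<d$. In particular, there is at most
one Blaschke space.
\end{lemma}

\begin{proof}
The functions $u_k:=\log|\tilde\rho_k/\rho_k|$ are continuous with values in
$[-\infty,\infty)$ and vanish on the boundary. For $0<k<d$ put
$v_k:=u_k/(k(d-k))$. Where $v_k$ is finite, Lemma~\ref{l1} gives
\begin{equation}\label{ineq}
y^2\Delta v_k=q_k-\re\tilde q_k\ge q_k\big(1-e^{u_{k-1}+u_{k+1}-2u_k}\big).
\end{equation}
The second difference of $k(d-k)$ is $-2$. Hence at any point
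\begin{equation}\label{second}
v_k=\max_iv_i\quad\text{implies}\quad u_{k-1}+u_{k+1}-2u_k\le-2v_k .
\end{equation}
Suppose that the maximum of $v_k(z)$ over $k$ and $z$ is positive. Near a point
where it is attained, the bracket in \eqref{ineq} is positive. So $v_k$ is
subharmonic there, hence constant. This contradicts \eqref{ineq}, because $q_k$
has only finitely many zeros. Thus $u_k\le0$ for all $k$.

Assume that $u_k$ has a zero in $\HH$ for some $k$ with $0<k<d$. Near each zero,
\eqref{ineq} gives $\Delta u_k\ge Cu_k$ with a constant $C>0$, and the strong
maximum principle shows that $u_k\equiv0$. Then
$q_k=\re\tilde q_k\le|\tilde q_k|\le q_k$, which forces $\tilde q_k=q_k$ and
$u_{k\pm1}\equiv0$. By induction this holds for every $k$. So
$\log(\tilde\rho_1/\rho_1)$ is harmonic with constant boundary values, and
$\tilde\rho_1=\rho_1$. It follows that $\tilde K_1=K_1$ and $\tilde V=V$, a
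contradiction.
\end{proof}


\section{Convex cones and eigenvalue problems}\label{sec3}

Let $\zeta_1,\dots,\zeta_N$ be the distinct zeros of $A_1\cdots A_{d-1}$, and
let $a_{ji}$ be the multiplicity of $\zeta_j$ in $A_i$. Denote by $\mathcal R_j$
the irreducible representation of $GL_d(\C)$ generated by the highest weight
vector of $\bigotimes_i(\Lambda^{d-i}\C^d)^{\otimes a_{ji}}$. For $d=2$ it is
the symmetric power of order $a_{j1}$. Its matrix entries are polynomials, and
$\mathcal R_j(g^*)=\mathcal R_j(g)^*$. For a $d\times d$ matrix function $G$ on
$\HH$ we set
\[
\mathcal R(G):=\bigotimes_{j=1}^N\mathcal R_j(G(\zeta_j)),\qquad
\Theta(G)X:=\mathcal R(G)X\mathcal R(G)^* ,
\]
so that $\Theta(GG')=\Theta(G)\Theta(G')$. An orthogonal projection $\pi$ in
$\C^d$ and a point $z\in\HH$ define the \emph{Blaschke--Potapov factor}
$G_{z,\pi}(t):=I+(b_z(t)-1)\pi$. Our basic objects are the linear maps
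\[
T_k(z):=\E\,\Theta(G_{z,\pi}),\qquad 1\le k\le d,
\]
where $\E$ is the average over the uniformly distributed projections of rank
$k$.

Let $\mathcal A$ be the algebra of matrices which commute with $\mathcal R(U)$
for all constant unitary $U$, and let $\mathcal C$ be the \emph{convex cone} of
positive semi-definite elements of $\mathcal A$. The orthogonal projection $\Av$
onto $\mathcal A$ is the average of $\Theta(U)$ over the unitary group. Thus
\begin{equation}\label{Tk}
T_k(z)X=\Av(Z_kXZ_k^*)\quad(X\in\mathcal A),\qquad
Z_k:=\mathcal R\big(\diag(b_zI_k,I_{d-k})\big),
\end{equation}
and $T_k(z)$ maps $\mathcal C$ into itself. If $d=2$ and all $a_{j1}=1$, then
$\mathcal A$ is spanned by the permutations (Schur--Weyl duality), and $T_1(z)$
is the map of the introduction.

In an orthonormal weight basis, $\mathcal R_j(\diag(bI_k,I_{d-k}))$ is diagonal
with entries $b^{\,e+s}$. Here $e=\sum_{i<k}(k-i)a_{ji}$, and $s$ takes all
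integer values from $0$ to $\nu_j:=\sum_i\mu_{ik}a_{ji}$. Indeed, the extreme
exponents belong to the lowest and the highest weight, and subtracting a simple
root changes the exponent by at most one. So every vector of the product basis
determines numbers $s_1,\dots,s_N$, and with them a polynomial
\[
A(z)=\prod_{j=1}^N(z-\zeta_j)^{s_j}(z-\overline\zeta_j)^{\nu_j-s_j}.
\]
In this way we obtain all \emph{spectral factors} of $E_kE_k^\#$, i.e., all
monic $A$ with $AA^\#=E_kE_k^\#$. Given a matrix $X$, let $p_k(A)$ be the sum of
its diagonal entries at the basis vectors which belong to $A$. Then
\begin{equation}\label{trace}
\tr(Z_kXZ_k^*)=\prod_{i<k}|\beta_i(z)|^{2(k-i)}
\sum_Ap_k(A)\frac{|A(z)|^2}{|E_k^\#(z)|^2}.
\end{equation}

\begin{theorem}\label{Th2}
For every $d\ge2$ and arbitrary $A_1,\dots,A_{d-1}$ the following holds.
\begin{enumerate}
\item[{\rm(i)}] There is exactly one Blaschke space $V_*$. It is the only
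admissible space whose Bezoutians are all positive definite.
\item[{\rm(ii)}] For $z_0\in\HH\setminus\{\zeta_1,\dots,\zeta_N\}$ the map
$T_1(z_0)$ has exactly one eigenvector $X\in\mathcal C$ with $\tr X=1$. It is
positive definite and independent of $z_0$. For all $k$ and $z$ we have
$T_k(z)X=\lambda_k(z)X$, where $\lambda_k(z)$ is the spectral radius of
$T_k(z)$.
\item[{\rm(iii)}] The weights $p_k(A)$ of this $X$ are positive with sum $1$,
and $V_*$ satisfies
\begin{equation}\label{sos}
K_k(z,w)=\sum_Ap_k(A)\,A(z)A^\#(w),\qquad
\lambda_k=\rho_k\prod_{i<k}|\beta_i|^{2(k-i)} .
\end{equation}
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas. The first one is the heart of the matter.
It combines Liv\v sic's triangular model, averaged as in random matrix theory
(cf.~\cite{fyk}), with the limit formula of Gelfand--Naimark and Harish-Chandra
\cite{hc}. We write
$\Van(\partial):=\prod_{a<b}(\partial_{z_b}-\partial_{z_a})$ and
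$y_a:=\im z_a$.

\begin{lemma}\label{l5}
The maps $T_1(z)$, $z\in\HH$, commute. For $1\le k\le d$ there is a constant
$\kappa_k\ne0$, depending only on $d$ and $k$, such that
\begin{equation}\label{fusion}
\frac1{k!}\Van(\partial)\Van(\overline\partial)
\Big[(y_1\cdots y_k)^{d-1}\,T_1(z_k)\cdots T_1(z_1)\Big]_{z_1=\dots=z_k=z}
=\kappa_k\,y^{k(d-k)}\,T_k(z).
\end{equation}
\end{lemma}

\begin{proof}
Throughout the proof, $c$ stands for nonzero constants which depend only on $d$
and $k$.
\smallskip

1. Let $M$ be a $k\times k$ matrix with $\im M:=(M-M^*)/(2\ii)\succ0$, and let
$C$ be a $d\times k$ matrix with $C^*C=2\im M$. Put
\[
G^{M,C}(t):=I-\ii\,C(t-M^*)^{-1}C^*\quad(t\in\HH),\qquad
\Phi(M):=\E\,\Theta(G^{M,C}).
\]
In the second formula $C=U(2\im M)^{1/2}$, with a uniformly distributed isometry
$U:\C^k\to\C^d$. The function $\Phi$ is \emph{invariant}, by which we mean
invariant under unitary conjugation. For $M=zI$ we have $G^{M,C}=G_{z,UU^*}$, so
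$\Phi(zI)=T_k(z)$.

If $M$ is upper triangular with diagonal $z_1,\dots,z_k$, then the columns of
$C$ are $\sqrt{2y_a}\,v_a$ with unit vectors $v_a$. For $a<b$ we have
$M_{ab}=2\ii\sqrt{y_ay_b}\,\Gamma_{ab}$, where $\Gamma:=(v_a^*v_b)$. Block
inversion of $t-M^*$ and induction on $k$ give
\begin{equation}\label{livsic}
G^{M,C}=G_{z_k,\pi_k}\cdots G_{z_1,\pi_1},\qquad \pi_a:=v_av_a^* .
\end{equation}

2. For a function $\phi$ of $k\times k$ matrices, let
$\mathcal I\phi(z_1,\dots,z_k)$ be its integral over the upper triangular
matrices with diagonal $z_1,\dots,z_k$. For $s\ge0$ put
$\Phi_s:=(\det\im M)^{d-k+s}\,\Phi$ where $\im M\succ0$, and $\Phi_s:=0$
elsewhere. In $\mathcal I\Phi_s$ we take the $\Gamma_{ab}$, $a<b$, as new
variables. The Jacobian is $c\,(y_1\cdots y_k)^{k-1}$, and
$\det\im M=y_1\cdots y_k\det\Gamma$.

Now let $v_1,\dots,v_k$ be independent and uniform on the unit sphere of $\C^d$.
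By the complex Wishart law, their Gram matrix has the density
$c\,(\det\Gamma)^{d-k}$. Given $\Gamma$, the law of the matrix with columns
$\sqrt{2y_a}\,v_a$ is invariant under multiplication from the left by unitary
matrices, so it is the law of $C$ in step~1. With \eqref{livsic} we obtain
\begin{equation}\label{orbital}
\mathcal I\Phi_s=c\,(y_1\cdots y_k)^{d-1+s}\;
\E\big[(\det\Gamma)^s\,\Theta(G_{z_k,\pi_k}\cdots G_{z_1,\pi_1})\big].
\end{equation}
For $s=0$ the expectation is $T_1(z_k)\cdots T_1(z_1)$. The matrices
$\left(\begin{smallmatrix}z_1&u\\0&z_2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}z_2&u\\0&z_1\end{smallmatrix}\right)$ are unitarily
similar. Hence $\mathcal I\Phi_0$ is symmetric for $k=2$, which proves the
commutativity.
\smallskip

3. Every invariant $\phi\in C_c^\infty$ satisfies
\begin{equation}\label{limit}
\Van(\partial)\Van(\overline\partial)\,\mathcal I\phi\,(z,\dots,z)=c\,\phi(zI).
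\end{equation}
We recall the short proof. By translation we may take $z=0$. Use Fourier
transforms with respect to $\re\tr(MM')$. The annihilator of the strictly upper
triangular matrices is the space of upper triangular matrices, so
$\mathcal I\hat\phi=c\,\widehat{\mathcal I\phi}$. The integration formula for
the Schur decomposition \cite{gin}, applied to the invariant function
$\hat\phi$, yields
\[
\phi(0)=c\int\hat\phi
=c\int_{\C^k}\prod_{a<b}|w_b-w_a|^2\;\mathcal I\hat\phi(w)\,dw
=c\,\Van(\partial)\Van(\overline\partial)\,\mathcal I\phi\,(0).
\]
By mollification, \eqref{limit} extends to invariant $\phi\in C_c^L$, where
$L=k(k-1)$.
\smallskip

4. On bounded sets, the derivatives of order $l$ of $(\im M)^{1/2}$, and hence
those of $\Phi$, are $O((\det\im M)^{-l})$. So $\Phi_s\in C^L$ for $s>L$. Near
$(z,\dots,z)$ the integral $\mathcal I\Phi_s$ involves only a bounded set of
matrices, because $|\Gamma_{ab}|\le1$. After an invariant cut-off we can
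therefore apply \eqref{limit}. For $s>L$ this gives
\[
\Van(\partial)\Van(\overline\partial)
\Big[(y_1\cdots y_k)^{d-1+s}\,
\E\big[(\det\Gamma)^s\,\Theta(G_{z_k,\pi_k}\cdots G_{z_1,\pi_1})\big]\Big]_{z_a=z}
=c\,y^{k(d-k+s)}\,T_k(z).
\]
The law of the $v_a$ does not depend on the $z_a$, and $0<\det\Gamma\le1$ almost
surely. So we may differentiate under the expectation, and both sides are
holomorphic in $\re s>0$. The identity thus holds for all $s>0$. Letting
$s\to0$ we arrive at \eqref{fusion}.
\end{proof}

The second lemma follows the pattern of the Perron--Frobenius theorem for
positive maps \cite{ehk}.

\begin{lemma}\label{l6}
Let $z_0\ne\zeta_j$ for all $j$. Then $T:=T_1(z_0)$ has an eigenvector
$X\in\mathcal C$. It is positive definite and unique up to a positive factor.
\end{lemma}

\begin{proof}
The matrix $Z:=Z_1$ at $z_0$ is invertible, so $TX\neq0$ for $0\ne X\in\mathcal C$.
Brouwer's theorem, applied to $X\mapsto TX/\tr TX$, gives an eigenvector.

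Let $X\in\mathcal C$ be any eigenvector and let $\mathcal U$ be its range. As
$TX$ is the average of a continuous family of semi-definite matrices which
includes $ZXZ^*$, we have $Z\mathcal U\subset\mathcal U$, and so
$Z\mathcal U=\mathcal U$. The space $\mathcal U$ is also invariant under all
$\mathcal R(U)$. Hence it is invariant under $\sum_je^{(j)}$, where $e^{(j)}$ is
the action of the matrix unit $e_{12}\in\mathfrak{sl}_d$ on the $j$th factor.
Therefore it is invariant under
\[
Z^m\Big(\sum_je^{(j)}\Big)Z^{-m}=\sum_jb_{z_0}(\zeta_j)^m\,e^{(j)},\qquad m\ge0 .
\]
The numbers $b_{z_0}(\zeta_j)$ are distinct, so each $e^{(j)}$ preserves
$\mathcal U$. Conjugating with $\mathcal R(U)$, we see that $\mathcal U$ is
invariant under $\mathfrak{sl}_d$ acting on each factor separately. This action
is irreducible, and thus $X\succ0$.

If $X'\in\mathcal C$ is another eigenvector, each of $X,X'$ is dominated by a
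multiple of the other. Iterating $T$ shows that their eigenvalues agree. For the
least $t$ with $tX\succeq X'$, the matrix $tX-X'\in\mathcal C$ is singular. It
cannot be an eigenvector, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Take $X$ from Lemma~\ref{l6} with $\tr X=1$. By commutativity,
$T_1(z)X\in\mathcal C$ is zero or an eigenvector of $T_1(z_0)$. Hence
$T_1(z)X=\lambda_1(z)X$, and $X$ does not depend on $z_0$. Applying
\eqref{fusion} to $X$ and expanding the Vandermonde determinants, we find
$T_k(z)X=\lambda_k(z)X$ with
\begin{equation}\label{minors}
\mathcal D_k\big(y^{d-1}\lambda_1\big)=\kappa_k\,y^{k(d-k)}\lambda_k ,
\end{equation}
where $\partial_w$ is replaced by $\partial_{\overline z}$. Every Hermitian
matrix lies between two real multiples of $X$, so $\lambda_k(z)$ is the spectral
radius. This proves (ii).

Put $\lambda_0=\kappa_0=1$. The $\kappa_k$ do not depend on the data. For $N=0$
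all $\lambda_k$ equal $1$, and \eqref{syl} shows that
$\kappa_{k-1}\kappa_{k+1}/\kappa_k^2=-k(d-k)/4$. For general data, \eqref{syl}
and \eqref{minors} therefore give, away from the $\zeta_j$,
\begin{equation}\label{todal}
y^2\Delta\log\lambda_k
=k(d-k)\Big(1-\frac{\lambda_{k-1}\lambda_{k+1}}{\lambda_k^2}\Big),\qquad 0<k<d .
\end{equation}
Now \emph{define} $K_k$ by the first formula in \eqref{sos}, and $\rho_k$ as in
Section~\ref{sec2}. Since $X\succ0$, all $p_k(A)$ are positive. By \eqref{Tk} we
have $\lambda_k=\tr(Z_kXZ_k^*)$, so \eqref{trace} is the second formula in
\eqref{sos}. Consequently \eqref{todal} turns into \eqref{toda}. This is
\eqref{todaK} for $w=\overline z$, and \eqref{todaK} follows for all $z,w$
because both sides are rational.

The spectral factors span the polynomials of degree at most $n_k$. To see this,
start from $E_k^\#$ and reflect one zero at a time. The quotients of the
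resulting $n_k+1$ factors by $E_k^\#$ are Blaschke products of the degrees
$0,\dots,n_k$, each dividing the next, so they are independent. Thus $K_k$ is
positive definite, and $K_k(z,\overline z)>0$ on $\C$. Clearly
$K_k(z,z)=E_kE_k^\#$ and $\deg_zK_1\le n_1$. By Lemmas~\ref{l2} and~\ref{l3} the
$K_k$ are the Bezoutians of a Blaschke space, and by Lemma~\ref{l4} there is no
other. Finally, an admissible space with positive definite Bezoutians is a
Blaschke space by Lemma~\ref{l3}.
\end{proof}

For $d=2$ and $f=Q/S$ we have $f'=P/S^2$ and
$K_1(z,\overline z)=|S|^2\im f/y$, so \eqref{sos} contains formula
\eqref{formula}. The coefficient of $w^{n-1}$ in $K_1$ is the monic polynomial
$S\in V_*$ of degree $n-1$. Hence
\begin{equation}\label{S}
S=\sum_Ap_1(A)\,A .
\end{equation}
By \cite{sw}, the zeros of $S$ form the configuration of $n-1$ charges with
least energy. So this configuration is the zero set of an average of the
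spectral factors of $P$.
\medskip

{\bfseries Example 1.} Let $d=2$, let $\zeta_1\neq\zeta_2$ be simple critical
points, and put $b_j=b_z(\zeta_j)$. The projections onto the symmetric and the
antisymmetric tensors, normalized to trace one, form a basis of $\mathcal A$. In
this basis
\[
T_1(z)=\frac1{12}\begin{bmatrix}
4+4|b_1b_2|^2+|b_1+b_2|^2&3|b_1-b_2|^2\\[1mm]
|b_1-b_2|^2&3|b_1+b_2|^2
\end{bmatrix}.
\]
If $b_1=-b_2=a\in(0,1)$, the spectral radius solves
$3\lambda^2=(1+a^4)\lambda+a^4$. This agrees with a direct computation in the
disc: $u(u^2-c)/(1-cu^2)$ has the critical points $\pm a$ when
$c(1+a^4)=(3-c^2)a^2$, and \eqref{formula} says that $c=a^2/\lambda$.
\medskip

{\bfseries Example 2.} If $N=1$, then $X$ is a multiple of the identity and
$\lambda_k$ is a normalized character of $GL_d$. For $d=3$, $A_1=z-\ii$, and
$A_2=1$ we obtain $\rho_1=(1+2|\beta_1|^2)/3$ and $\rho_2=(2+|\beta_1|^2)/3$.


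\section{Stieltjes and Van Vleck polynomials}\label{sec4}

We now consider $d-1$ species of movable charges in $\C$. Those of the $k$th
species are the zeros of a monic polynomial $Q_k$ of degree $n_k+k(d-k)$, and
$Q_0=Q_d=1$. We require that $Q_k$ has simple zeros, none of which is a zero of
$P_kQ_{k-1}Q_{k+1}$. The charges are in \emph{equilibrium} if every zero $\xi$
of $Q_k$ satisfies
\begin{equation}\label{bethe}
\sum_{\substack{Q_k(\eta)=0\\ \eta\ne\xi}}\frac2{\xi-\eta}
-\sum_{Q_{k-1}(\eta)=0}\frac1{\xi-\eta}
-\sum_{Q_{k+1}(\eta)=0}\frac1{\xi-\eta}
-\frac{P_k'(\xi)}{P_k(\xi)}=0 .
\end{equation}
For $d=2$ these are the equations of \cite{sw} for $n$ charges, except that
non-real positions are allowed. With an equilibrium we associate the operator
\[
\mathcal L:=(\partial-\phi_d)\cdots(\partial-\phi_1)
=\partial^d-\frac{W_d'}{W_d}\,\partial^{d-1}+R\,\partial^{d-2}+\dots,\qquad
\phi_k:=\Big(\log\frac{W_kQ_k}{W_{k-1}Q_{k-1}}\Big)' .
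\]
We call the coefficient $R=\sum_{a<b}\phi_a\phi_b-\sum_a(d-a)\phi_a'$ the
\emph{Van Vleck function} of the equilibrium. For $d=2$ the equation
$\mathcal LY=0$ is the Lam\'e equation of \cite{sw}, with Stieltjes polynomial
$Q_1$ and Van Vleck polynomial $PR$.

We use the following result of Mukhin and Varchenko \cite[Section~5]{muv}. For
every equilibrium, $\ker\mathcal L$ is a $d$-dimensional space of polynomials in
which the Wronskians of $k$ elements have the greatest common divisor $W_k$.
Conversely, if $V$ is such a space and $f_1,\dots,f_d$ is a generic basis, then
the monic multiples of $\Wr(f_1,\dots,f_k)/W_k$ satisfy the above requirements
on zeros and \eqref{bethe}, and $\ker\mathcal L=V$.

Our choice of degrees means that $\deg W_kQ_k=k(n-k+1)$, so the elements of
$\ker\mathcal L$ have the degrees $n,\dots,n-d+1$. Thus every equilibrium
belongs to an admissible space, and every admissible space occurs. The function
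$R$ depends only on this space, and it has no real poles because $W_d$ has no
real zeros. The next theorem tells which equilibria belong to $V_*$.

\begin{theorem}\label{Th3}
Let $R_*$ be the Van Vleck function of $V_*$. Every equilibrium which does not
belong to $V_*$ satisfies
\[
\re R(x)<\re R_*(x)\qquad\text{for all }x\in\R .
\]
So an equilibrium belongs to the Blaschke space if and only if it maximizes
$\re R(x)$ for one, and then for every, real $x$.
\end{theorem}

\begin{proof}
1. Let $\tilde V\ne V_*$ be admissible with Van Vleck function $R$. We use the
notation of the proof of Lemma~\ref{l4} with $V=V_*$. Insert the series
\[
\frac{(z-w)^{d-1}\tilde K_1(z,w)}{E_1(w)E_1^\#(w)}
=(z-w)^{d-1}\big(1+\alpha_1(z-w)+\alpha_2(z-w)^2+\dots\big)
\]
into $\mathcal LY=0$. Comparing the two lowest coefficients shows that
$\alpha_1$ and $\alpha_2+R(w)/(d(d+1))$ depend only on $W_d$ and $w$. We take
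$w=\overline z$ and divide by the corresponding series for $V_*$. For fixed $x$
and $y\to0$ this gives
\begin{equation}\label{expansion}
u_1(x+\ii y)=\frac{4y^2}{d(d+1)}\re\big(R(x)-R_*(x)\big)+O(y^3).
\end{equation}

2. By \eqref{sos}, the function $\rho_k$ of $V_*$ is a sum of squared moduli of
holomorphic functions. So $\log\rho_k$ is subharmonic, and \eqref{toda} gives
$q_k\le1$. Put $s:=-\log|b_{\ii}(z)|$. This function is harmonic for $z\ne\ii$,
and $y|\nabla s|=\sinh s$. Hence, for $0<\alpha<1$,
\[
\psi:=\log\frac{\alpha\sinh s}{\sinh\alpha s}=\frac{1-\alpha^2}6\,s^2+O(s^4)
\qquad\text{satisfies}\qquad y^2\Delta\psi=e^{2\psi}-1 .
\]
All $v_k$ are negative on the circle $s=1$ by Lemma~\ref{l4}. We choose $\alpha$
so close to $1$ that $v_k+\psi\le0$ there. Suppose that the maximum of
$v_k+\psi$ over $k$ and over the annulus $0\le s\le1$ is positive. It is then
attained at an interior point. At this point \eqref{ineq}, \eqref{second},
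$v_k<0$, and $q_k\le1$ yield
\[
0\ge y^2\Delta(v_k+\psi)\ge q_k(1-e^{-2v_k})+e^{2\psi}-1
\ge e^{2\psi}-e^{-2v_k}>0,
\]
which is absurd. Thus $v_1\le-\psi$ in the annulus. Since $s\sim2y/(1+x^2)$ as
$y\to0$, the coefficient of $y^2$ in \eqref{expansion} is negative.
\end{proof}

For $d=2$ the real equilibria belong to $V_*$ by \cite{sw}. Their Van Vleck
polynomial therefore dominates, on the whole real line, the real part of that of
every equilibrium from another admissible space.


\section{The Nesterov mapping and moment problems}\label{sec5}

From now on $d=2$, and critical points are listed with repetitions. Let $H(c)$
be the $n\times n$ Hankel matrix of $c\in\R^{2n-1}$, and let $H^*(K)$ be the
vector of anti-diagonal sums of a matrix $K$. The Nesterov mapping \cite{nest}
is $c\mapsto H^*(H(c)^{-1})$. The Bezoutian $K_*$ of $V_*$ is real and positive
definite with $H^*(K_*)=P$, and its inverse is a Hankel matrix $H(c)$
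\cite{hero}. So $c$ is the moment vector required in \cite{sw}, and \eqref{sos}
is a formula for the inverse of the Nesterov mapping.

The eigenvalue problem behind this formula is exponentially large. However, we
can use the formula without knowing the weights. Consider the function
$-\log\det K$ on the positive definite Hermitian matrices with $H^*(K)=P$. Its
gradient at $K_*$ is $-H(c)$, which is orthogonal to $\ker H^*$. So $K_*$ is the
minimizer. The damped Newton step for this convex problem is
\begin{equation}\label{newton}
K\mapsto K+\frac{K-KH(c)K}{1+\delta},\qquad
\delta^2:=\tr\big((I-H(c)K)^2\big),
\end{equation}
where now $c$ solves the linear system $H^*(KH(c)K)=P$. The entries of the
system matrix are the coefficients of $K(z,w)K(w,z)$. Hence a step costs
$O(n^3)$ arithmetic operations and one square root.

Newton's method for such analytic centers is standard, see
\cite{nest}, \cite{bmnv}. The issue is to find a starting point whose quality
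does not deteriorate when critical points collide or approach the boundary. We
number the points so that $\im\zeta_1\ge\dots\ge\im\zeta_{n-1}$ and put
\[
A^{(l)}(z):=\prod_{j\le l}(z-\zeta_j)\prod_{j>l}(z-\overline\zeta_j),\qquad
K^{(0)}(z,w):=\frac1n\sum_{l=0}^{n-1}A^{(l)}(z)\,A^{(l)\#}(w).
\]
This matrix is positive definite, and $H^*(K^{(0)})=P$.

\begin{lemma}\label{l7}
For $n\ge2$ we have $\det K_*\le(2n^2)^n\det K^{(0)}$.
\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,n-1\}$ let $\theta_J:=\prod_{j\in J}b_{\zeta_j}$, and let
$\theta_l:=\theta_{\{1,\dots,l\}}=A^{(l)}/A^{(0)}$. By Cauchy's theorem the
functions $e_l:=\theta_l-\theta_{l-1}$ are orthogonal in $L^2(\R)$, and
$\|e_l\|^2=4\pi\im\zeta_l$. The same argument shows that
$\|\theta_J-1\|^2=4\pi\sum_{j\in J}\im\zeta_j$. The span of $e_1,\dots,e_l$
consists of all $p/\prod_{j\le l}(z-\overline\zeta_j)$ with $\deg p<l$.

Every spectral factor has the form $A=\theta_JA^{(0)}$. Write
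$\theta_J=1+\sum_lt_le_l$. Fix $l$ and put $J':=\{j\in J:j<l\}$. Since
$\theta_{J'}-1$ is orthogonal to $e_l$, we get
\[
|t_l|^2\le\frac{\|\theta_J-\theta_{J'}\|^2}{\|e_l\|^2}
=\frac{\|\theta_{J\setminus J'}-1\|^2}{\|e_l\|^2}
\le\sum_{j\ge l}\frac{\im\zeta_j}{\im\zeta_l}\le n-l .
\]
With $t_0:=1$ and $t_n:=0$ we have $A=\sum_l(t_l-t_{l+1})A^{(l)}$, and
\[
\sum_{l=0}^{n-1}|t_l-t_{l+1}|^2\le4+2n(n-1)\le2n^2 .
\]
So the coefficient vector $a$ of $A$ satisfies $a^*(K^{(0)})^{-1}a\le2n^3$. By
\eqref{sos}, $K_*$ is a convex combination of the matrices $aa^*$. Hence
$\tr((K^{(0)})^{-1}K_*)\le2n^3$, and the inequality of arithmetic and geometric
means completes the proof.
\end{proof}

\begin{theorem}\label{Th4}
Let $n\ge2$, let $\zeta_1,\dots,\zeta_{n-1}\in\HH$ be arbitrary, and let
$0<\varepsilon\le1/2$. The matrix $K^{(m)}$ obtained from $K^{(0)}$ by $m$ steps
\eqref{newton} satisfies
\[
(1-\varepsilon)K^{(m)}\preceq K_*\preceq(1+\varepsilon)K^{(m)}
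\qquad\text{if}\quad m\ge38\,n\log(2n^2)+\log_2\log_2\frac1\varepsilon .
\]
\end{theorem}

\begin{proof}
The function $-\log\det$ is self-concordant, and $\delta$ is the Newton
decrement. We use the following standard facts \cite[Sections 5.1, 5.2]{nes2}.
The damped step stays in the domain and lowers the function by at least
$\delta-\log(1+\delta)$. The next decrement is at most $2\delta^2$. If
$\delta<1$, the Frobenius norm of $K^{-1/2}K_*K^{-1/2}-I$ is at most
$\delta/(1-\delta)$.

A step with $\delta\ge1/4$ lowers the function by more than $1/38$. By
Lemma~\ref{l7} we therefore reach $\delta<1/4$ after at most $38n\log(2n^2)$
steps. After $j$ further steps, $\delta/(1-\delta)\le2\delta\le2^{-2^j}$.
\end{proof}

All three problems of \cite{sw} are solved once $K_*$ is known. The moments are
the entries of $K_*^{-1}$, the Stieltjes polynomial $S$ is the last column of
$K_*$, and $V_*$ is spanned by the polynomials $(z-w)K_*(z,w)$.


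\section{Infinite critical sets}\label{sec6}

If a sequence in $\HH$ is the critical set of a holomorphic map $f:\HH\to\HH$,
then among all such maps there is one, unique up to automorphisms, for which the
distortion $y|f'|/\im f$ is largest at every point. Transferred to the disc it
is a Blaschke product, the \emph{maximal Blaschke product} of the sequence
\cite{kra}, \cite{kr2}. Formula \eqref{formula} extends to it.

\begin{theorem}\label{Th5}
Let $\zeta_1,\zeta_2,\dots$ be any sequence in $\HH$, and let $z\in\HH$ be
different from all $\zeta_j$. Let $G_m$ be the product of $m$ independent
factors $G_{z,\pi}$ with uniformly distributed rank one projections $\pi$ in
$\C^2$, and put
\[
\Lambda(z):=\sup_{N\ge1}\ \lim_{m\to\infty}
\bigg(\E\prod_{j=1}^N\frac{\|G_m(\zeta_j)\|^2}{|\det G_m(\zeta_j)|}\bigg)^{1/m},
\]
where $\|\cdot\|$ is the operator norm. The sequence is the critical set of a
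holomorphic self-map of $\HH$ if and only if $\Lambda(z)<\infty$. In this case
its maximal Blaschke product has the distortion $1/\Lambda(z)$ at $z$.
\end{theorem}

\begin{proof}
Let $f_N$ be the Blaschke product with the critical points
$\zeta_1,\dots,\zeta_N$ and with $f_N(z)=\ii$. Its eigenvector $X$ is positive
definite, so $\lambda_1(z)^m=\E\tr\Theta(G_m)X$ lies between two positive
multiples, independent of $m$, of
\[
\E\|\mathcal R(G_m)\|^2=\E\prod_{j\le N}\|G_m(\zeta_j)\|^2 .
\]
Moreover, $\det G_m=b_z^m$. By \eqref{formula}, which holds with multiplicities
by Theorem~\ref{Th2}, the limit in $m$ is the reciprocal of the distortion of
$f_N$ at $z$. It increases with $N$, since each quotient in the product is at
least $1$.

Nehari's lemma \cite{neh} says that the distortion of $f_N$ dominates that of
every self-map whose critical points include $\zeta_1,\dots,\zeta_N$. So
$\Lambda(z)<\infty$ is necessary. If $\Lambda(z)<\infty$, a subsequence of $f_N$
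converges locally uniformly to a self-map with distortion $1/\Lambda(z)>0$ at
$z$. By Hurwitz' theorem its critical set is the given sequence, and by Nehari's
lemma it is maximal.
\end{proof}


\section{Concluding remarks}

For every $d\ge2$ we have seen that the same space of polynomials solves four
problems:
\begin{itemize}
\itemsep0mm
\item[(i)] finding a Blaschke curve with prescribed critical points,
\item[(ii)] finding the equilibria \eqref{bethe} with the largest Van Vleck
function,
\item[(iii)] finding positive definite Bezoutians with the anti-diagonal sums
\eqref{diagonal},
\item[(iv)] finding the positive semi-definite eigenvector of the linear map
\eqref{Tk}.
\end{itemize}
Problem (iv) requires only the largest real root of a characteristic polynomial
and the solution of a linear system. In this sense it provides the finite
algorithm asked for in \cite{kr}, while Theorem~\ref{Th4} provides the efficient
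procedure asked for in \cite{kr2} and \cite{sw}. The bound in
Theorem~\ref{Th4} refers to exact arithmetic; we have not studied rounding
errors.

Two features of the case $d=2$ have not been extended. For $d>2$ we do not
describe the equilibria as minimizers of an energy, and we do not interpret the
inverse Bezoutians as moment matrices. For the same reason we have no
polynomial time algorithm when $d>2$. It would be interesting to find one, and
to extend Theorem~\ref{Th2} from $GL_d$ to the other reductive groups.

\begin{thebibliography}{99}

\bibitem{bmnv}
D.~Bankmann, V.~Mehrmann, Yu.~Nesterov, and P.~Van Dooren, \emph{Computation of
the analytic center of the solution set of the linear matrix inequality arising
in continuous- and discrete-time passivity analysis}, Vietnam J. Math.
\textbf{48} (2020).

\bibitem{dali}
S.~Dai and Q.~Li, \emph{Harmonic metrics of generically regular nilpotent Higgs
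bundles over non-compact surfaces}, arXiv:2412.14429.

\bibitem{efk1}
P.~Etingof, E.~Frenkel, and D.~Kazhdan, \emph{Analytic Langlands correspondence
for $PGL_2$ on $\mathbb P^1$ with parabolic structures over local fields},
arXiv:2106.05243.

\bibitem{efk2}
P.~Etingof, E.~Frenkel, and D.~Kazhdan, \emph{A general framework for the
analytic Langlands correspondence}, arXiv:2311.03743.

\bibitem{ehk}
D.~E. Evans and R.~H{\o}egh-Krohn, \emph{Spectral properties of positive maps on
$C^*$-algebras}, J. London Math. Soc. (2) \textbf{17} (1978), 345--355.

\bibitem{fyk}
Y.~V. Fyodorov and B.~A. Khoruzhenko, \emph{Systematic analytical approach to
correlation functions of resonances in quantum chaotic scattering}, Phys. Rev.
Lett. \textbf{83} (1999), 65--68.

\bibitem{gin}
J.~Ginibre, \emph{Statistical ensembles of complex, quaternion, and real
matrices}, J. Math. Phys. \textbf{6} (1965), 440--449.

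\bibitem{glp}
C.~Glader and R.~P\"orn, \emph{A numerical model for the construction of finite
Blaschke products with preassigned distinct critical points}, arXiv:1803.06211.

\bibitem{hc}
Harish-Chandra, \emph{The Plancherel formula for complex semisimple Lie groups},
Trans. Amer. Math. Soc. \textbf{76} (1954), 485--528.

\bibitem{hero}
G.~Heinig and K.~Rost, \emph{Algebraic Methods for Toeplitz-like Matrices and
Operators}, Akademie-Verlag, Berlin, 1984.

\bibitem{hei}
M.~Heins, \emph{On a class of conformal metrics}, Nagoya Math. J. \textbf{21}
(1962), 1--60.

\bibitem{ivr}
O.~Ivrii, \emph{Critical structures of inner functions}, arXiv:2011.07730;
\emph{Critical structures of inner functions II}, arXiv:2609.08809.

\bibitem{kra}
D.~Kraus, \emph{Critical sets of bounded analytic functions, zero sets of
Bergman spaces and nonpositive curvature}, Proc. London Math. Soc. \textbf{106}
(2013), 931--956.

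\bibitem{kr}
D.~Kraus and O.~Roth, \emph{Critical points of inner functions, nonlinear
partial differential equations, and an extension of Liouville's theorem},
J. London Math. Soc. \textbf{77} (2008), 183--202.

\bibitem{kr2}
D.~Kraus and O.~Roth, \emph{Critical points, the Gauss curvature equation and
Blaschke products}, Fields Inst. Commun. \textbf{65}, 133--157;
arXiv:1109.4711.

\bibitem{mtv}
E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{The B. and M. Shapiro conjecture
in real algebraic geometry and the Bethe ansatz}, Ann. of Math. \textbf{170}
(2009), 863--881.

\bibitem{muv}
E.~Mukhin and A.~Varchenko, \emph{Critical points of master functions and flag
varieties}, Commun. Contemp. Math. \textbf{6} (2004), 111--163.

\bibitem{neh}
Z.~Nehari, \emph{A generalization of Schwarz' lemma}, Duke Math. J. \textbf{14}
(1947), 1035--1049.

\bibitem{nest}
Yu.~Nesterov, \emph{Squared functional systems and optimization problems}, High
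Performance Optimization, Kluwer, 2000, pp.~405--440.

\bibitem{nes2}
Yu.~Nesterov, \emph{Lectures on Convex Optimization}, 2nd ed., Springer, 2018.

\bibitem{sw}
G.~Semmler and E.~Wegert, \emph{Finite Blaschke products with prescribed
critical points, Stieltjes polynomials, and moment problems}, arXiv:1703.01126.

\end{thebibliography}

\end{document}
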